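# Nica's bijection for non-crossing linked partitions is a rotation of words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nica proved that cycled unlinking gives a bijection from the non-crossing linked partitions of $\{1,\dots,n\}$ onto the pairs $\alpha\ll\beta$ of non-crossing partitions. We give a short proof from the definitions, with no counting and no auxiliary bijection theorem. Record, for each point, the smallest point sharing a block with it. On each connected component, Nica's map rotates this word by one letter. We also give a direct proof of Nica's moment formula for the reciprocal $S$-transform.

## 1. The theorem and previous work

Write $[n]=\{1,\dots,n\}$. A *linked partition* of $[n]$ is a family of non-empty subsets, called blocks, with union $[n]$, such that

* each point is the minimum of at most one block, and a non-minimal element of at most one block;
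* a singleton block meets no other block.

Equivalently, as in [5, 6], two distinct blocks $A,B$ that meet both have at least two elements and share exactly one point, which is the minimum of exactly one of them. (The shared point is unique because it must equal $\max(\min A,\min B)$.)

Two distinct blocks *cross* if there are $a<b<a'<b'$ with $a,a'$ in one and $b,b'$ in the other. Let $NCL(n)$ be the set of linked partitions with no crossing blocks. Let $NC(n)\subseteq NCL(n)$ consist of those whose blocks are disjoint, and let $1_n=\{[n]\}$.

For $\alpha,\beta\in NC(n)$, Belinschi and Nica [1] write $\alpha\ll\beta$ if $\alpha$ refines $\beta$ and, for each block $W$ of $\beta$, the points $\min W$ and $\max W$ lie in the same block of $\alpha$.

For a partition $\beta$, let $P_\beta$ be the permutation with a cycle $(w_1\,w_2\,\cdots\,w_k)$ for each block $\{w_1<\dots<w_k\}$. A linked partition $\pi$ determines three ordinary partitions.

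* The *generated partition* $\hat\pi$ is the finest partition such that each block of $\pi$ lies in one of its blocks.
* The *unlinking* $\check\pi$ has blocks $\check A$ for $A\in\pi$. Here $\check A=A\setminus\{\min A\}$ if $\min A$ lies in a second block, and $\check A=A$ otherwise.
* The *cycled unlinking* $\mathring\pi$ has blocks $P_{\hat\pi}^{-1}(\check A)$ for $A\in\pi$.

All these definitions apply to any finite totally ordered set in place of $[n]$.

**Theorem 1** (Nica [6, Theorem 3.4]). *For every $n\ge1$, the map $\pi\mapsto(\mathring\pi,\hat\pi)$ is a bijection from $NCL(n)$ onto $\{(\alpha,\beta)\in NC(n)^2:\alpha\ll\beta\}$.*

**Previous work.** The only proof of Theorem 1 that I know is Nica's. Besides the decomposition of $\pi$ along the blocks of $\hat\pi$, it uses the following.

1. Dykema's result [5, Proposition 5.11] that, for $n\ge2$, unlinking is a bijection from $\{\pi\in NCL(n):\hat\pi=1_n\}$ onto the partitions in $NC(n)$ with $1$ and $2$ in the same block.
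2. Three lemmas [6, Lemmas 3.5–3.7]. They show that cycling preserves the non-crossing property, that $\mathring\pi\ll\hat\pi$, and that $(\check\pi,\hat\pi)$ determines $\pi$.
3. For surjectivity, a count of each side as a sum of products of Catalan numbers. This uses [5, Corollary 5.13] and the factorization of intervals in the lattice $NC(n)$ [7].

Other models of the two sets are known. Chen, Wu and Yan [4] encode linked partitions by arc diagrams and increasing trees, and map $NCL(n)$ to Schröder paths. Popa [8] identifies the connected elements of $NCL(n)$ with planar trees. Biane and Josuat-Vergès [2] relate the intervals of $\ll$ to the cluster complex.

**What is new.** The contribution is the proof. For a linked or ordinary partition $\pi$, put
$$f_\pi(x)=\text{the smallest element of the union of the blocks containing }x .$$
We replace all of items 1–3 by one observation: Nica's map is the rotation
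$$f_{\mathring\pi}=f_\pi\circ P_{\hat\pi}. \tag{1}$$
A single equivalence of inequalities, (4) below, then shows at once that the map is well defined, injective and surjective. It also gives the inverse map in closed form:
$$(\alpha,\beta)\longmapsto\bigl\{\,\{\min V\}\cup P_\beta(V)\;:\;V\in\alpha\,\bigr\}. \tag{2}$$

The two preliminary lemmas are known in substance, and we prove them in full. The function $f_\pi$ is the parent function of the arc diagram in [4], and the decomposition along $\hat\pi$ is in [5]. The rotation is akin to the reduction $(i,j)\mapsto(i,j-1)$ that Chen, Deng and Du [3] apply to arcs of ordinary partitions.

**Example** (from [6]). Let
$$\pi=\{\{1,2,4\},\{2,3\},\{4,5,6\},\{6,7\},\{8,9,11\},\{9,10\}\}.$$
The blocks of $\hat\pi$ are $\{1,\dots,7\}$ and $\{8,\dots,11\}$. Rotating each part of $f_\pi$ gives
$$(1,1,2,1,4,4,6\mid 8,8,9,8)\ \longmapsto\ (1,2,1,4,4,6,1\mid 8,9,8,8).$$
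Grouping the positions that carry equal letters gives
$$\mathring\pi=\{\{1,3,7\},\{2\},\{4,5\},\{6\},\{8,10,11\},\{9\}\}.$$

## 2. Proof of Theorem 1

A *word* is a map $f:[n]\to[n]$ with $f(x)\le x$ for all $x$. Its *fibres* are the non-empty sets $f^{-1}(v)$. A pair $x<y$ is

* a *crossing* of $f$ if $f(x)<f(y)<x$;
* a *weak crossing* of $f$ if $f(x)<f(y)\le x$.

**Lemma 2.** *The map $\pi\mapsto f=f_\pi$ is a bijection from the linked partitions of $[n]$ onto the words. Moreover:*

(a) *the blocks of $\check\pi$ are the fibres of $f$;*

(b) *$\pi\in NCL(n)$ if and only if $f$ has no crossing;*

(c) *$\pi\in NC(n)$ if and only if $f$ has no weak crossing.*

*Proof.* We have $f(x)=\min A$ if $x$ is a non-minimal element of a block $A$, and $f(x)=x$ if there is no such block. So every value of $f$ is a block minimum, and $f^{-1}(\min A)=\check A\ne\emptyset$ for every block $A$. This proves (a), and shows that the blocks of $\pi$ are the sets
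$$A_v=\{v\}\cup f^{-1}(v),\qquad v\in f([n]). \tag{3}$$

Conversely, take any word $f$ and define the sets $A_v$ by (3). Then $\min A_v=v$. A point $x$ lies in $A_{f(x)}$, and the only other set that can contain it is $A_x$. If $A_v=\{v\}$, then $f(v)=v$, so no other set contains $v$. Hence these sets form a linked partition, and its word is $f$.

(b) If $x<y$ is a crossing of $f$, then $A_{f(x)}$ and $A_{f(y)}$ cross. Conversely, let $a<b<a'<b'$ with $a,a'\in A_u$, $b,b'\in A_v$ and $u\neq v$. If $u<v$, then $u<v<a'<b'$, so $a'<b'$ is a crossing. If $v<u$, then $v<u<b<a'$, so $b<a'$ is a crossing.

(c) The additional case $f(x)<f(y)=x<y$ occurs for some $y$ exactly when $x$ lies in two blocks. ∎

**Lemma 3.** *Let $\pi\in NCL(n)$ have word $f$. Then $\hat\pi\in NC(n)$. Also, $\hat\pi=1_n$ if and only if $f(x)<x$ for all $x>1$.*

*Proof.* The path $x\ge f(x)\ge f(f(x))\ge\cdots$ ends at a fixed point $r(x)$. Consecutive points of the path share a block of $\pi$, and $r$ is constant on each block (3). So the blocks of $\hat\pi$ are the fibres of $r$, and their minima are the fixed points of $f$. This proves the second claim, and shows that $r$ is the word of $\hat\pi$.

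By Lemma 2(b), it remains to rule out $r(x)<r(y)<x<y$. In that situation the paths from $x$ and $y$ are disjoint, since they have different ends. The path from $y$ must therefore jump over $x$: it contains a point $v$ with $f(v)<x<v$. Since $r(x)<r(y)\le f(v)<x$, the path from $x$ must in turn jump over $f(v)$: it contains a point $u\le x$ with $f(u)<f(v)<u$. Then $u<v$ is a crossing of $f$, a contradiction. ∎

*Proof of Theorem 1.* By Lemma 3, it suffices to fix $\beta\in NC(n)$ and show that $\pi\mapsto\mathring\pi$ is a bijection from $\{\pi\in NCL(n):\hat\pi=\beta\}$ onto $\{\alpha\in NC(n):\alpha\ll\beta\}$.

**The case $\beta=1_n$.** By Lemmas 2 and 3, these two sets are encoded respectively by

* the words $f$ with $f(x)<x$ for all $x>1$ and with no crossing;
* the words $g$ with $g(n)=1$ and with no weak crossing.

The rotation
$$f=(1,f(2),\dots,f(n))\ \longmapsto\ g=f\circ P_\beta=(f(2),\dots,f(n),1)$$
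is a bijection from the words with $f(x)<x$ for all $x>1$ onto the words with $g(n)=1$. For $1\le x<y<n$,
$$f(x+1)<f(y+1)<x+1\quad\Longleftrightarrow\quad g(x)<g(y)\le x. \tag{4}$$
No crossing of $f$ uses position $1$, and no weak crossing of $g$ uses position $n$, since $g(n)=1$. So (4) shows that $f$ has a crossing if and only if $g$ has a weak crossing. Rotation therefore gives a bijection $\pi\mapsto\alpha$ between our two sets.

By Lemma 2(a), the blocks of $\alpha=\check\alpha$ are the fibres of $f\circ P_\beta$, and these are the sets $P_\beta^{-1}(\check A)$ for $A\in\pi$. Thus $\alpha=\mathring\pi$.

**General $\beta$.** Subsets of different blocks of $\beta$ neither meet nor cross. So choosing $\pi\in NCL(n)$ with $\hat\pi=\beta$ means choosing, independently for each $W\in\beta$, a non-crossing linked partition of $W$ that generates $\{W\}$. Likewise, choosing $\alpha\ll\beta$ means choosing, independently for each $W\in\beta$, a non-crossing partition $\alpha_W\ll\{W\}$ of $W$. Words, unlinking and $P_\beta$ are all computed within each $W$ separately. Applying the first case to each $W$, relabelled in increasing order, proves the theorem and (1). ∎

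To obtain (2), let $V$ be a block of $\alpha=\mathring\pi$, with minimum $v$. Then $V=f_\alpha^{-1}(v)$, so (1) gives $P_\beta(V)=f_\pi^{-1}(v)$. Now (2) is just (3).

## 3. The moment formulas

The applications in [6] also have short proofs. Let $\varphi$ be a unital linear functional on a unital complex algebra, and let $a$ be an element with $\varphi(a)=1$. Define the formal power series
$$M(z)=\sum_{n\ge1}\varphi(a^n)z^n,\qquad S(z)=\frac{1+z}{z}\,M^{\langle-1\rangle}(z),\qquad T(z)=\frac1{S(z)}=\sum_{k\ge0}t_kz^k .$$
Here $M^{\langle-1\rangle}$ is the inverse of $M$ under composition, and $t_0=1$.

Let $\alpha\ll\beta$, and let $V\in\alpha$ lie in the block $W\in\beta$. Call $V$ *special* if it contains $\min W$ and $\max W$. The only $x\in W$ with $P_\beta(x)\le x$ is $\max W$, and its image is $\min W$. Hence $\min V\in P_\beta(V)$ exactly when $V$ is special. The block that (2) assigns to $V$ thus has $|V|$ elements if $V$ is special, and $|V|+1$ otherwise. Consequently
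$$\sum_{\pi\in NCL(n)}\ \prod_{A\in\pi}t_{|A|-1}=\sum_{\alpha\ll\beta}\ \prod_{\substack{V\in\alpha\\ \text{special}}}t_{|V|-1}\prod_{\substack{V\in\alpha\\ \text{not special}}}t_{|V|}.$$
Dykema [5, Proposition 8.1] showed that the left side equals $\varphi(a^n)$, so this gives [6, Proposition 4.3].

Nica deduces his final formula from this identity and the Boolean structure of $\{\beta:\beta\gg\alpha\}$ established in [1]. The proof below needs neither, nor does it need Dykema's formula. It uses only the standard decomposition of a non-crossing partition at its first block. Call a block $V$ *inner* if some block $U$ has $\min U<\min V$ and $\max V<\max U$, and *outer* otherwise.

**Theorem 4** (Nica [6, Theorem 4.5]). *For every $n\ge1$,*
$$\varphi(a^n)=\sum_{\alpha\in NC(n)}\ \prod_{\substack{V\in\alpha\\ \text{outer}}}t_{|V|-1}\prod_{\substack{V\in\alpha\\ \text{inner}}}\bigl(t_{|V|-1}+t_{|V|}\bigr).$$

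*Proof.* Substituting $M$ for $z$ in the definition of $S$ gives
$$M=z(1+M)\,T(M). \tag{5}$$
This equation determines the coefficients of $M$ recursively, so $M$ is its only solution with zero constant term.

Let $F(z)$ be the generating series of the sums in the theorem, with constant term $1$ for the empty partition. Let $G(z)$ be the analogous series in which every block $V$, inner or outer, has weight $t_{|V|-1}+t_{|V|}$.

A non-empty non-crossing partition consists of the block containing $1$, say of size $k$, together with arbitrary, possibly empty, non-crossing partitions in its $k-1$ gaps and after its last point. The blocks in the gaps are all inner. The blocks after the last point keep their inner or outer status. Hence
$$G=1+\sum_{k\ge1}(t_{k-1}+t_k)z^kG^k=(1+zG)\,T(zG),$$
$$F=1+\sum_{k\ge1}t_{k-1}z^kG^{k-1}F=1+z\,T(zG)\,F .$$
The first equation shows that $zG$ solves (5), so $zG=M$. By (5), the second then reads $F=1+\frac{M}{1+M}F$. Therefore $F=1+M$. ∎

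## References

[1] S. T. Belinschi and A. Nica, *η-series and a Boolean Bercovici–Pata bijection for bounded k-tuples*, Adv. Math. 217 (2008), 1–41. arXiv:math/0608622.

[2] P. Biane and M. Josuat-Vergès, *Noncrossing partitions, Bruhat order and the cluster complex*. arXiv:1801.06078.

[3] W. Y. C. Chen, E. Y. P. Deng and R. R. X. Du, *Reduction of m-regular noncrossing partitions*, European J. Combin. 26 (2005). arXiv:math/0406180.

[4] W. Y. C. Chen, S. Y. J. Wu and C. H. Yan, *Linked partitions and linked cycles*, European J. Combin. 29 (2008). arXiv:math/0607719.

[5] K. J. Dykema, *Multilinear function series and transforms in free probability theory*, Adv. Math. 208 (2007), 351–407. arXiv:math/0504361.

[6] A. Nica, *Non-crossing linked partitions, the partial order ≪ on NC(n), and the S-transform*, Proc. Amer. Math. Soc. 138 (2010), 1273–1285. arXiv:0901.1175.

[7] A. Nica and R. Speicher, *Lectures on the Combinatorics of Free Probability*, London Math. Soc. Lecture Note Series 335, Cambridge University Press, 2006.

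[8] M. Popa, *Non-crossing linked partitions and multiplication of free random variables*. arXiv:0812.2064.
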